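\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\Ult}{\mathcal{U}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\gr}[1]{\mathrm{Gr}_{#1}}
\newcommand{\frel}[2]{#1\nrightarrow #2}
\newcommand{\Sem}[1]{\llbracket #1\rrbracket}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1.}\;}

\title[Exact Conditions for Kantorovich Presentations]{Exact Conditions for Kantorovich Presentations\\ of Fuzzy Lax Extensions}
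\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fuzzy lax extensions of set functors induce behavioural distances on coalgebras. Modal logics for these distances are obtained by presenting the lax extension as the Kantorovich extension of a set of modalities. Wild and Schr\"oder have shown that modalities of finite arity suffice if the lax extension is \emph{finitarily separable}. We strengthen this theorem to an equivalence: A nonexpansive lax extension is finitarily separable iff every lax extension below it is Kantorovich for modalities of finite arity, iff its composite with the Hausdorff extension is. The first equivalence holds for every bound on arities, finite or infinite, and fails without nonexpansiveness. It leads to a classification, with no side conditions, of the functors all of whose lax extensions are Kantorovich. For instance, among weak pullback preserving functors, finite arities always suffice precisely for the finitary ones, and a set of modalities always suffices precisely for the accessible ones. We also remove separability from the theorem in exchange for an error term. If $\rho$ measures the failure of finitary separability, then the worst error of the finitary Kantorovich approximation lies between $\rho/3$ and $\rho$, and both constants are optimal. A Hennessy-Milner theorem with error term follows.
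\end{abstract}

\maketitle

\section{Introduction}

When a system carries probabilities, weights or other numerical data, one usually wants to know how far apart two states are, and not only whether they are equivalent. Such \emph{behavioural distances} were first developed for particular system types (e.g.~\cite{BW05}). They now have a uniform theory within universal coalgebra, where the system type is a set functor~$T$ \cite{BBKK18,WS22}. One way to specify a distance is by a \emph{fuzzy lax extension}~$L$ of~$T$, which turns $[0,1]$-valued relations between sets $X$ and~$Y$ into such relations between $TX$ and~$TY$. This provides simulations, which certify that a distance is small. Another way is to choose a set~$\Lambda$ of modalities and form its \emph{Kantorovich extension}~$K_\Lambda$. This provides formulae, which certify that a distance is large.

The main theorem of Wild and Schr\"oder \cite[Theorem~7.4]{WS22} connects the two approaches. It states that $L=K_\Lambda$ for a set~$\Lambda$ of modalities of finite arity if~$L$ is \emph{finitarily separable}, which means that every element of~$TX$ can be approximated by finitely supported ones. Goncharov et al.~\cite{GHNSW24} drop the hypothesis at the price of a proper class of infinitary modalities, and show that arities below~$\kappa$ suffice if~$T$ is $\kappa$-accessible. These are sufficient conditions, and they say nothing about bounded arities once the hypothesis fails. Indeed, finitary separability is not necessary for an individual lax extension: The Hausdorff extension~$H$ of the powerset functor is not finitarily separable, but it is the Kantorovich extension of the usual box and diamond.

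We show that separability is nevertheless the exact condition, as soon as one asks for the Kantorovich property to be stable. Call~$L$ \emph{$\kappa$-Kantorovich} if it is induced by modalities of arity less than~$\kappa$, where $\kappa\ge2$ is any cardinal, and define \emph{$\kappa$-separability} in analogy to the finitary case $\kappa=\omega$. Our central result (Theorem~\ref{thm:main}) states that for nonexpansive~$L$,
\[
L\text{ is $\kappa$-separable}\iff\text{every lax extension $M\le L$ is $\kappa$-Kantorovich}.
\]
It suffices to consider lax extensions within an arbitrarily small factor of~$L$, or just one explicit lax extension~$L^\sharp$ that does not depend on~$\kappa$. For $\kappa=\omega$, it is also equivalent that the composite~$HL$, which adds nondeterministic choice, is Kantorovich (Theorem~\ref{thm:nondet}). Nonexpansiveness cannot be omitted from the central result (Theorem~\ref{thm:counter}).

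At the level of functors, no side condition is needed. All lax extensions of~$T$ are $\kappa$-Kantorovich iff every element of every~$TX$ is supported on fewer than~$\kappa$ points, up to the identifications that all lax extensions make (Theorem~\ref{thm:functors}). For all other functors, every lax extension is a uniform limit of ones that fail to be $\kappa$-Kantorovich. So the arity bounds of \cite{WS22,GHNSW24} are optimal functor by functor.

These results have a quantitative form. We assign to each $t\in TX$ a \emph{residue} $\rho_\kappa(t)$; the residues all vanish iff~$L$ is $\kappa$-separable. For \emph{every} lax extension~$L$, the best approximation~$L^{[\kappa]}$ of~$L$ from below by modalities of arity less than~$\kappa$ satisfies
\[
0\le LR(s,t)-L^{[\kappa]}R(s,t)\le\min(\rho_\kappa(s),\rho_\kappa(t))
\]
(Theorem~\ref{thm:upper}). This contains the theorem of Wild and Schr\"oder. For nonexpansive~$L$ and $\kappa=\omega$, some $M\le L$ has error at least $\rho_\omega(t)/3$ at~$t$, and neither the constant~$1$ nor the constant~$1/3$ can be improved (Theorem~\ref{thm:constants}). Residues also bound the difference between behavioural and logical distance (Theorem~\ref{thm:hm}).

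\myparagraph{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:perturb} contains the construction of~$L^\sharp$, from which we derive the equivalences in Section~\ref{sec:main} and the classification of functors in Section~\ref{sec:functors}. Sections~\ref{sec:constants} and~\ref{sec:counter} deal with the optimality of the constants and of the nonexpansiveness hypothesis, respectively. We turn to modal logic in Section~\ref{sec:logic}.

\myparagraph{Related Work}
Modalities have been extracted from lax extensions by Kurz and Leal~\cite{KL09} and Marti and Venema~\cite{MV15} in the two-valued case, and in \cite{WS22,GHNSW24} in the quantitative case. The modalities in our upper bound are these \emph{Moss liftings} with one argument fixed to~$0$. The qualitative implication from separability to the Kantorovich property belongs to this line of work; what we add are the converses, the error bounds and the classification. There is a parallel representation theorem for functor liftings to metric spaces~\cite{GHNSW23}. The need for polyadic modalities in the two-valued setting was observed by Schr\"oder~\cite{Sch08}, and the modalities required for particular coupling-based liftings are studied in \cite{HPR25,WSNKF25}. Quantitative coalgebraic Hennessy-Milner theorems without error terms are found in \cite{KM18,WS22,FGHNSW23,GNRSW26}.

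We borrow several further ideas. Our \emph{modules} are a real-valued variant of the relational connectors of Nora et al.~\cite{NRSW24}. Our test relations are weighted versions of the standard examples of large order dimension due to Dushnik and Miller~\cite{DM41}. The least two-valued lax extension of a functor is described in~\cite{GHNSW25}, and its extension to fuzzy relations by thresholds follows Clementino and Hofmann~\cite{CH04}.

\section{Preliminaries}\label{sec:prelim}

We largely adopt the notation of~\cite{WS22}. Throughout, $T$ is a set functor and $\kappa\ge2$ is a cardinal, possibly finite. Suprema and infima of subsets of~$[0,1]$ are taken in~$[0,1]$, and $\oplus$, $\ominus$ denote truncated addition and subtraction.

\myparagraph{Fuzzy Relations}
A \emph{fuzzy relation} $R\colon\frel XY$ is a map $X\times Y\to[0,1]$, with~$0$ read as `related'. Fuzzy relations are ordered pointwise. The converse is $R^\circ(y,x)=R(x,y)$, and the composite is $(R;S)(x,z)=\inf_yR(x,y)\oplus S(y,z)$. Thus, $Q\le R;S$ iff $Q(x,z)\le R(x,y)+S(y,z)$ for all $x,y,z$. The graph~$\gr f$ of a map~$f$ is~$0$ at the pairs $(x,f(x))$ and~$1$ elsewhere. For $\epsilon\in[0,1]$, the relation $\Delta_{\epsilon,X}$ is~$\epsilon$ on the diagonal of~$X$ and~$1$ elsewhere, and $\Delta_X=\Delta_{0,X}$. For $F\subseteq X$, the \emph{partial diagonal}~$\Delta_X^F$ is~$0$ at the pairs $(x,x)$ with $x\in F$, and~$1$ elsewhere.

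\myparagraph{Lax Extensions}
A \emph{(fuzzy) lax extension}~$L$ of~$T$ assigns to each $R\colon\frel XY$ a fuzzy relation $LR\colon\frel{TX}{TY}$ such that
\begin{enumerate}
\item[(L1)] $R\le R'$ implies $LR\le LR'$;
\item[(L2)] $L(R;S)\le LR;LS$;
\item[(L3)] $L\gr f(t,Tf(t))=0=L(\gr f^\circ)(Tf(t),t)$ for all $f\colon X\to Y$ and $t\in TX$.
\end{enumerate}
Given (L3), the first two axioms are jointly equivalent to
\begin{equation}\label{eq:tri}
Q\le R;S\quad\Longrightarrow\quad LQ(s,u)\le LR(s,t)+LS(t,u)\quad\text{for all }s,t,u.
\end{equation}
In particular, convex combinations of lax extensions are lax extensions. Every lax extension is \emph{natural} \cite[Lemma~3.8]{WS22}:
\begin{equation}\label{eq:nat}
L(R\circ(f\times g))=LR\circ(Tf\times Tg).
\end{equation}
One calls~$L$ \emph{nonexpansive} if $L\Delta_{\epsilon,X}(t,t)\le\epsilon$ for all $\epsilon$ and $t\in TX$. This property passes to all lax extensions $M\le L$, and by~\eqref{eq:tri} it implies that
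\begin{equation}\label{eq:nonexp}
R\le R'+\epsilon\quad\Longrightarrow\quad LR\le LR'+\epsilon.
\end{equation}
Along with~$L$, we have the lax extension $L^\circ R=(L(R^\circ))^\circ$, and~$L$ \emph{preserves converse} if $L^\circ=L$. The \emph{Hausdorff extension} of the powerset functor~$\Pow$ is $H=\max(H^\leftarrow,H^\rightarrow)$, where
\[
H^\leftarrow R(U,V)=\sup_{x\in U}\inf_{y\in V}R(x,y),\qquad H^\rightarrow R(U,V)=\sup_{y\in V}\inf_{x\in U}R(x,y).
\]
It is nonexpansive and preserves converse.

\myparagraph{Kantorovich Extensions}
Modalities are interpreted as predicate liftings. A \emph{predicate lifting} with index set~$I$, or of \emph{arity}~$|I|$, is a family of maps $\lambda_X\colon([0,1]^X)^I\to[0,1]^{TX}$ that is natural in~$X$. A pair $(f,g)$ of $I$-indexed families of predicates on $X$ and~$Y$, respectively, is \emph{$R$-nonexpansive} if $f_i(x)-g_i(y)\le R(x,y)$ for all $i,x,y$. The \emph{Kantorovich extension} of a set~$\Lambda$ of monotone predicate liftings is
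\[
K_\Lambda R(s,t)=\sup\{\lambda_X(f)(s)\ominus\lambda_Y(g)(t)\mid\lambda\in\Lambda,\ (f,g)\text{ $R$-nonexpansive}\}.
\]
It is a lax extension \cite[Theorem~5.8]{WS22} (see~\cite{GHNSW24} for infinite arities). We call~$L$ \emph{$\kappa$-Kantorovich} if $L=K_\Lambda$ for some such~$\Lambda$ with all arities less than~$\kappa$.

A predicate lifting~$\lambda$ is \emph{$L$-sound} (in~\cite{WS22}: \emph{preserves nonexpansiveness}) if
\[
\lambda_X(f)(s)-\lambda_Y(g)(t)\le LR(s,t)
\]
for all~$R$, all $R$-nonexpansive $(f,g)$, and all $s,t$. Taking $R=\Delta_{\epsilon,X}$ shows that sound liftings are monotone, and nonexpansive in the supremum metric if~$L$ is nonexpansive. We write~$L^{[\kappa]}$ for the Kantorovich extension of all $L$-sound liftings of arity less than~$\kappa$; up to reindexing, these form a set by the Yoneda lemma. Then $L^{[\kappa]}\le L$, with equality iff~$L$ is $\kappa$-Kantorovich.

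\begin{lem}\label{lem:basic}
Let~$L$ be a lax extension.
\begin{enumerate}
\item\label{it:test} Suppose that every $R$-nonexpansive pair of arity less than~$\kappa$ is $R'$-nonexpansive for some~$R'$ with $LR'(s,t)\le c$. Then $L^{[\kappa]}R(s,t)\le c$.
\item\label{it:partition} For every $\Delta_{\epsilon,X}$-nonexpansive pair $(f,g)$ of finite arity and every $\theta>0$, there is a map $q\colon X\to Z$ with~$Z$ finite such that $(f,g)$ is nonexpansive for $\Delta_{\epsilon\oplus\theta,Z}\circ(q\times q)$.
\item\label{it:dual} $(L^\circ)^{[\kappa]}=(L^{[\kappa]})^\circ$.
\end{enumerate}
\end{lem}
\begin{proof}
Item~(1) is immediate from soundness. For~(2), partition $[0,1]$ into finitely many intervals of length at most~$\theta$, and let $q(x)$ list the intervals containing the values $g_i(x)$. If $q(x)=q(y)$, then $f_i(x)-g_i(y)\le\epsilon+\theta$. For~(3), note that $(f,g)$ is $R$-nonexpansive iff $(1-g,1-f)$ is $R^\circ$-nonexpansive. So passing from~$\lambda$ to $f\mapsto1-\lambda(1-f)$ exchanges $L$-sound and $L^\circ$-sound liftings, and preserves the differences occurring in the two suprema.
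\end{proof}

\myparagraph{Separability}
Let $T_\kappa X$ be the union of the images of $TF\to TX$ over all $F\subseteq X$ with $|F|<\kappa$. The functor~$T$ is \emph{$\kappa$-bounded} if $T_\kappa=T$. For infinite regular~$\kappa$ this is $\kappa$-accessibility, and for $\kappa=\omega$ it says that~$T$ is finitary. Put
\[
\delta_\kappa(t)=\inf_{t'\in T_\kappa X}\max(L\Delta_X(t,t'),L\Delta_X(t',t))\qquad(t\in TX).
\]
We call~$L$ \emph{$\kappa$-separable} if~$\delta_\kappa$ vanishes everywhere. For $\kappa=\omega$, this is finitary separability, and the theorem of Wild and Schr\"oder says that $\omega$-separable lax extensions are $\omega$-Kantorovich.

\section{Residues and Kantorovich Approximation}\label{sec:upper}

We begin by measuring the failure of separability. The quantity that gives the optimal bound is the cost of relating an element to itself using only a small part of the diagonal.

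\begin{defn}
The \emph{$\kappa$-residue} of $t\in TX$ under a lax extension~$L$ is
\[
\rho^L_\kappa(t)=\inf\{L\Delta_X^F(t,t)\mid F\subseteq X,\ |F|<\kappa\}.
\]
We omit~$L$ when it is clear from the context.
\end{defn}

\begin{lem}\label{lem:residue}
We have $\delta_\kappa\le\rho_\kappa\le2\delta_\kappa$. So~$L$ is $\kappa$-separable iff all $\kappa$-residues vanish.
\end{lem}
\begin{proof}
Both quantities are~$0$ if $X=\emptyset$. Otherwise, we may restrict to nonempty~$F$ in the definition of~$\rho_\kappa$, since $\kappa\ge2$. Let $p\colon X\to X$ be a retraction onto such an~$F$, and put $t'=Tp(t)\in T_\kappa X$. Both $\Delta_X\circ(\id\times p)$ and $\Delta_X\circ(p\times\id)$ are below~$\Delta_X^F$. By~\eqref{eq:nat}, $L\Delta_X(t,t')$ and $L\Delta_X(t',t)$ are therefore at most $L\Delta_X^F(t,t)$.

Conversely, let $t'=Ti(u)$ for an inclusion $i\colon F\to X$. Since $\Delta_X^F=\gr i^\circ;\gr i$, we obtain
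\[
L\Delta^F_X(t,t)\le L(\gr i^\circ)(t,u)+L\gr i(u,t)=L\Delta_X(t,t')+L\Delta_X(t',t)
\]
from \eqref{eq:tri} and~\eqref{eq:nat}.
\end{proof}

\begin{defn}\label{def:moss}
Let $t\in TY$ and $F\subseteq Y$. For a family $f=(f_y)_{y\in F}$ of predicates on~$X$, define $\tilde f\colon\frel XY$ by $\tilde f(x,y)=f_y(x)$ for $y\in F$, and $\tilde f(x,y)=0$ otherwise. Put
\[
\lambda^{t,F}_X(f)(s)=L\tilde f(s,t).
\]
\end{defn}

By~\eqref{eq:nat}, $\lambda^{t,F}$ is a predicate lifting of arity~$|F|$.

\begin{lem}\label{lem:moss}
The lifting $\lambda=\lambda^{t,F}$ has the following properties.
\begin{enumerate}
\item It is $L$-sound.
\item If $g_y(y)=0$ for all $y\in F$, then $\lambda_Y(g)(t)=0$.
\item For every $R\colon\frel XY$, there is an $R$-nonexpansive pair $(f,g)$ such that $\lambda_Y(g)(t)=0$ and $\lambda_X(f)(s)\ge LR(s,t)-L\Delta_Y^F(t,t)$ for all $s\in TX$.
\end{enumerate}
\end{lem}
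\begin{proof}
If $(f,f')$ is $S$-nonexpansive, then $\tilde f\le S;\tilde f'$, so~(1) follows from~\eqref{eq:tri}. In~(2), we have $\tilde g\le\Delta_Y$. For~(3), take $f_y=R(-,y)$ and $g_y=\Delta_Y(-,y)$. This pair is $R$-nonexpansive, and (2) applies to~$g$. Moreover $R\le\tilde f;\Delta_Y^F$, so $LR(s,t)\le\lambda_X(f)(s)+L\Delta_Y^F(t,t)$.
\end{proof}

We arrive at a version of the representation theorem that has no hypotheses.

\begin{thm}\label{thm:upper}
For every lax extension~$L$, every $R\colon\frel XY$ and all $s\in TX$, $t\in TY$,
\[
0\le LR(s,t)-L^{[\kappa]}R(s,t)\le\min(\rho_\kappa(s),\rho_\kappa(t)).
\]
\end{thm}
\begin{proof}
The bound $\rho_\kappa(t)$ follows from Lemma~\ref{lem:moss}. The bound $\rho_\kappa(s)$ follows by applying it to~$L^\circ$, which has the same residues as~$L$, and using Lemma~\ref{lem:basic}(\ref{it:dual}).
\end{proof}

\section{Perturbations of Lax Extensions}\label{sec:perturb}

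For the converse, we need to construct lax extensions below a given one in a controlled way. The main obstacle is the triangle inequality~\eqref{eq:tri}. We avoid it by perturbing~$L$ only within a band $[a,2a]$, where the inequality holds trivially.

\begin{defn}
An \emph{$L$-module}~$N$ assigns to each $R\colon\frel XY$ a map $NR\colon TX\times TY\to\mathbb R$ such that $Q\le R;S$ implies
\[
NQ(s,u)\le LR(s,t)+NS(t,u)\qquad\text{and}\qquad NQ(s,u)\le NR(s,t)+LS(t,u)
\]
for all $s,t,u$.
\end{defn}

Modules are monotone, as one sees by taking~$R$ to be a diagonal. If $h\colon\mathbb R\to\mathbb R$ is monotone and $1$-Lipschitz, then $h\circ N$ is a module along with~$N$.

\begin{lem}\label{lem:cut}
Let~$N$ be an $L$-module with values in $[a,2a]$, where $a\ge0$. Then $\min(L,N)$ is a lax extension.
\end{lem}
\begin{proof}
Axiom~(L3) is inherited from~$L$. In~\eqref{eq:tri}, each of the two summands on the right is a value of~$L$ or of~$N$. If both are values of~$L$, use~\eqref{eq:tri} for~$L$. If exactly one is, use the module laws. If neither is, then $NQ(s,u)\le2a\le NR(s,t)+NS(t,u)$.
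\end{proof}

Every lax extension has a canonical module, obtained by complementation. For $R\colon\frel XY$, put $R^*=1-R^\circ\colon\frel YX$, and define
\[
L^*R(s,t)=1-L(R^*)(t,s).
\]

\begin{lem}\label{lem:dualmodule}
$L^*$ is an $L$-module.
\end{lem}
\begin{proof}
Rearranging $Q(x,z)\le R(x,y)+S(y,z)$ shows that $Q\le R;S$ implies $S^*\le Q^*;R$ and $R^*\le S;Q^*$; these are the Schr\"oder rules of relation algebra. By~\eqref{eq:tri},
\[
L(S^*)(u,t)\le L(Q^*)(u,s)+LR(s,t),\qquad L(R^*)(t,s)\le LS(t,u)+L(Q^*)(u,s),
\]
which are the two module laws.
\end{proof}

\begin{defn}
For $v,w\in[0,1]$, let
\[
\Phi(v,w)=\int_0^1\min(v,a(1+w))\,da=v-\frac{v^2}{2(1+w)}.
\]
We define~$L^\sharp$ by $L^\sharp R(s,t)=\Phi(LR(s,t),L^*R(s,t))$.
\end{defn}

\begin{lem}\label{lem:sharp}
$L^\sharp$ is a lax extension, and $\frac12L\le L^\sharp\le L$. If~$L$ is nonexpansive or preserves converse, then the same holds for~$L^\sharp$.
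\end{lem}
\begin{proof}
For $a\in[0,1]$, the module $a(1+L^*)$ takes values in $[a,2a]$. So $\min(L,a(1+L^*))$ is a lax extension by Lemma~\ref{lem:cut}, and integration over~$a$ preserves (L3) and~\eqref{eq:tri}. The bounds follow from the closed form of~$\Phi$, and imply the claim on nonexpansiveness. The claim on converses follows from $(R^\circ)^*=(R^*)^\circ$.
\end{proof}

We test~$L^\sharp$ on the complements of scaled partial diagonals. For fixed $0<c<1$ and $F\subseteq X$, put
\[
E^F=(c\Delta_X^F)^*.
\]
This relation is~$1$ at the pairs $(x,x)$ with $x\in F$, and $1-c$ elsewhere. The point is that one argument of a modality can detect at most one of the large entries of~$E^X$:

\begin{lem}\label{lem:crown}
Every $E^X$-nonexpansive pair $(f,g)$ with index set~$I$ is $E^F$-nonexpansive for some $F\subseteq X$ with $|F|\le|I|$.
\end{lem}
\begin{proof}
For $i\in I$ and $x\ne y$, we have
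\[
(f_i(x)-g_i(x))+(f_i(y)-g_i(y))=(f_i(x)-g_i(y))+(f_i(y)-g_i(x))\le2(1-c).
\]
So for each~$i$, there is at most one~$x$ with $f_i(x)-g_i(x)>1-c$. Let~$F$ consist of these points.
\end{proof}

\begin{prop}\label{prop:key}
Let~$L$ be a lax extension, and suppose that for some $t\in TX$ and $0<c<1$,
\[
r:=\inf_{|F|<\kappa}L(c\Delta_X^F)(t,t)>0.
\]
Then for every lax extension~$L'$ of~$T$ and every $0<\eta\le1$, the lax extension $M=(1-\eta)L'+\eta L^\sharp$ is not $\kappa$-Kantorovich.
\end{prop}
\begin{proof}
Put $v=LE^X(t,t)$. If $m(1-c)\ge1$, then the $m$-fold composite of~$E^X$ is constantly~$1$, and hence above $c\Delta_X^\emptyset$. Thus $r\le mv$ by~\eqref{eq:tri}, so $v>0$.

Since $c\Delta_X\le\Delta_X$, we have $L^*E^X(t,t)=1-L(c\Delta_X)(t,t)=1$, so
\[
L^\sharp E^X(t,t)=\Phi(v,1).
\]
Now let $|F|<\kappa$. Then $LE^F(t,t)\le v$ because $E^F\le E^X$, and $L^*E^F(t,t)=1-L(c\Delta^F_X)(t,t)\le1-r$. As~$\Phi$ is monotone in both arguments,
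\[
L^\sharp E^F(t,t)\le\Phi(v,1-r)=\Phi(v,1)-\frac{v^2}2\Big(\frac1{2-r}-\frac12\Big)\le\Phi(v,1)-\frac{v^2r}8.
\]
Together with $L'E^F\le L'E^X$, this gives
\begin{equation}\label{eq:gap}
ME^F(t,t)\le ME^X(t,t)-\eta v^2r/8\qquad\text{whenever }|F|<\kappa.
\end{equation}
By Lemmas~\ref{lem:crown} and~\ref{lem:basic}(\ref{it:test}), $M^{[\kappa]}E^X(t,t)<ME^X(t,t)$.
\end{proof}

\section{Separability as an Exact Condition}\label{sec:main}

We can now prove our central result.

\begin{thm}\label{thm:main}
For a nonexpansive lax extension~$L$ and a cardinal $\kappa\ge2$, the following are equivalent.
\begin{enumerate}
\item $L$ is $\kappa$-separable.
\item Every lax extension $M\le L$ is $\kappa$-Kantorovich.
\item For some $0<\eta\le1$, every lax extension~$M$ with $(1-\eta)L\le M\le L$ is $\kappa$-Kantorovich.
\item $L^\sharp$ is $\kappa$-Kantorovich.
\end{enumerate}
\end{thm}
\begin{proof}
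If $M\le L$, then $\rho^M_\kappa\le\rho^L_\kappa$. So (1) implies~(2) by Lemma~\ref{lem:residue} and Theorem~\ref{thm:upper}. Clearly, (2) implies (3) and~(4).

If (1) fails, then $\rho_\kappa(t)>0$ for some $t\in TX$. Choose $0<c<1$ with $1-c<\rho_\kappa(t)$. Since $\Delta_X^F\le c\Delta_X^F+(1-c)$, we obtain from~\eqref{eq:nonexp} that
\begin{equation}\label{eq:scale}
\inf_{|F|<\kappa}L(c\Delta_X^F)(t,t)\ge\rho_\kappa(t)-(1-c)>0.
\end{equation}
By Proposition~\ref{prop:key}, none of the lax extensions $(1-\eta)L+\eta L^\sharp$ with $0<\eta\le1$ is $\kappa$-Kantorovich. So (3) and~(4) fail.
\end{proof}

In the finitary case, there is a second characterization, which involves no perturbations. The assignment $R\mapsto H(LR)$ is a lax extension~$HL$ of~$\Pow T$. Its coalgebras are systems in which each state chooses nondeterministically from an arbitrary set of $T$-transitions.

\begin{thm}\label{thm:nondet}
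If~$L$ is $\kappa$-separable, then $HL$ is $\kappa$-Kantorovich. A nonexpansive lax extension~$L$ is finitarily separable iff $HL$ is $\omega$-Kantorovich.
\end{thm}
\begin{proof}
Let~$L$ be $\kappa$-separable. For an $L$-sound lifting~$\lambda$, the lifting $\Box\lambda$ given by $(\Box\lambda)_X(f)(U)=\inf_{s\in U}\lambda_X(f)(s)$ is $HL$-sound. Let $R\colon\frel XY$, $U\subseteq TX$, $V\subseteq TY$ and $t\in V$. For $|F|<\kappa$, take $\lambda=\lambda^{t,F}$ and the pair $(f,g)$ from Lemma~\ref{lem:moss}(3). Then
\[
(\Box\lambda)_Y(g)(V)=0,\qquad(\Box\lambda)_X(f)(U)\ge\inf_{s\in U}LR(s,t)-L\Delta_Y^F(t,t).
\]
Varying $F$ and~$t$ shows that $(HL)^{[\kappa]}\ge H^\rightarrow L$. The same argument for~$L^\circ$ gives $(HL)^{[\kappa]}\ge H^\leftarrow L$, by Lemma~\ref{lem:basic}(\ref{it:dual}) and $(HL)^\circ=H(L^\circ)$. So $HL$ is $\kappa$-Kantorovich.

Conversely, let~$L$ be nonexpansive and $HL$ be $\omega$-Kantorovich. Fix $t\in TX$ and $0<\epsilon\le1$, and put
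\[
V=\{u\in TX\mid L\Delta_X(t,u)\ge\epsilon\},\qquad U=V\cup\{t\}.
\]
Then $HL\Delta_X(U,V)\ge\epsilon$. By Lemma~\ref{lem:basic}(\ref{it:test},\ref{it:partition}), there is $q\colon X\to Z$ with~$Z$ finite such that $R=\Delta_{\epsilon/2,Z}\circ(q\times q)$ satisfies $HLR(U,V)>\epsilon/2$. By naturality and nonexpansiveness, $LR(u,u')\le\epsilon/2$ whenever $Tq(u)=Tq(u')$. Hence $U$ and~$V$ have different images under~$Tq$. This means that
\[
Tq(u)=Tq(t)\quad\Longrightarrow\quad L\Delta_X(t,u)<\epsilon.
\]
Applying the argument to~$L^\circ$, we obtain~$q'$ with finite codomain such that $Tq'(u)=Tq'(t)$ implies $L\Delta_X(u,t)<\epsilon$. Let $p\colon X\to X$ send each nonempty fibre of $\langle q,q'\rangle$ to one of its elements. Then $u=Tp(t)$ lies in $T_\omega X$ and satisfies both premises. So $\delta_\omega(t)<\epsilon$.
\end{proof}

\begin{expl}
\begin{enumerate}
\item The Hausdorff extension is $2$-Kantorovich \cite[Section~5]{WS22}. It is not $\kappa$-separable for any~$\kappa$, since $H\Delta_X^F(X,X)=1$ for all $F\ne X$. Thus, for $0<\eta\le 1$, the nonexpansive converse-preserving lax extension $(1-\eta)H+\eta H^\sharp$ is not induced by any set of predicate liftings. Moreover, $HH$ is not $\omega$-Kantorovich.
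\item The usual Kantorovich extension~$K$ of the functor~$\Dist$ of countably supported distributions is finitarily separable \cite[Section~5]{WS22}. So $HK$, which measures distances between probabilistic automata with unrestricted nondeterminism, is $\omega$-Kantorovich. It is not finitarily separable, as the set of all Dirac distributions on an infinite set has residue~$1$. For convex sets of distributions, a more economical presentation is given in~\cite{WSNKF25}.
\end{enumerate}
\end{expl}

\section{Functors whose Lax Extensions are Kantorovich}\label{sec:functors}

We next determine the functors for which the conclusion of the representation theorem holds for all lax extensions. Some functors have elements that no lax extension can tell apart, and we first make this precise.

For an ordinary relation $C\subseteq X\times Y$ with projections $\pi_1,\pi_2$, the \emph{Barr extension}~\cite{Barr70} is $\overline TC=\{(T\pi_1(w),T\pi_2(w))\mid w\in TC\}$. Let $\widehat TC$ be the union of all composites $\overline TC_1;\dots;\overline TC_n$, where $n\ge 1$ and $C_1;\dots;C_n\subseteq C$. Then~$\widehat T$ is monotone, commutes with converse, contains~$\overline T$, and satisfies $\widehat TC;\widehat TC'\subseteq\widehat T(C;C')$. It is the least two-valued lax extension of~$T$ (cf.~\cite{GHNSW25}).

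\begin{defn}
For $s,t\in TX$, we write $s\approx t$ if~$\widehat T$ relates $s$ and~$t$ along the identity relation on~$X$. The functor~$T$ is \emph{essentially $\kappa$-bounded} if for every~$X$ and every $t\in TX$ there is $t'\in T_\kappa X$ with $t\approx t'$.
\end{defn}

The relation~$\approx$ is an equivalence. It is equality whenever~$T$ has a two-valued lax extension that preserves identity relations. This holds in particular for all functors that preserve weak pullbacks, where $\widehat T=\overline T$, and for the monotone neighbourhood functor~\cite{MV15}. For such functors, the word `essentially' can be omitted.

We define the \emph{bottleneck extension}~$W$ of~$T$ by
\[
WR(s,t)=\inf\{\epsilon\in[0,1]\mid(s,t)\in\widehat T\{(x,y)\mid R(x,y)\le\epsilon\}\}.
\]

\begin{lem}\label{lem:bottleneck}
\begin{enumerate}
\item $W$ is a nonexpansive lax extension that preserves converse.
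\item If $s\not\approx t$, then $W\Delta_X(s,t)=1$.
\item If $s\approx t$, then $L\Delta_X(s,t)=0$ for every lax extension~$L$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $R_\epsilon=\{(x,y)\mid R(x,y)\le\epsilon\}$. If $Q\le R;S$, then $R_\epsilon;S_\theta\subseteq Q_{\epsilon\oplus\theta}$, which gives~\eqref{eq:tri} for~$W$. Axiom~(L3) and nonexpansiveness hold since~$\overline T$ maps the graph of~$f$ to the graph of~$Tf$, and~$W$ preserves converse since~$\widehat T$ does. For~(2), note that $(\Delta_X)_\epsilon$ is the identity relation for $\epsilon<1$.

For~(3), let~$\chi_C$ be~$0$ on~$C$ and~$1$ elsewhere. Then $\chi_C=\gr{\pi_1}^\circ;\gr{\pi_2}$, so $L\chi_C$ vanishes on $\overline TC$ by (L3) and~\eqref{eq:tri}. If $C_1;\dots;C_n$ is contained in the identity relation, then $\Delta_X\le\chi_{C_1};\dots;\chi_{C_n}$, and the claim follows from~\eqref{eq:tri}.
\end{proof}

\begin{thm}\label{thm:functors}
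For every set functor~$T$ and every cardinal $\kappa\ge2$, the following are equivalent.
\begin{enumerate}
\item $T$ is essentially $\kappa$-bounded.
\item Every fuzzy lax extension of~$T$ is $\kappa$-Kantorovich.
\item The nonexpansive converse-preserving lax extension~$W^\sharp$ is $\kappa$-Kantorovich.
\end{enumerate}
If these conditions fail, then $(1-\eta)L+\eta W^\sharp$ fails to be $\kappa$-Kantorovich for every lax extension~$L$ of~$T$ and every $0<\eta\le1$.
\end{thm}
\begin{proof}
Under~(1), every lax extension is $\kappa$-separable by Lemma~\ref{lem:bottleneck}(3), so (2) holds by Theorem~\ref{thm:upper}. Trivially, (2) implies~(3). If (1) fails, then $\rho^W_\kappa(t)=1$ for some~$t$, by Lemmas~\ref{lem:bottleneck}(2) and~\ref{lem:residue}. By~\eqref{eq:scale}, Proposition~\ref{prop:key} applies to~$W$ with $c=\frac12$. This gives the last claim, and for $\eta=1$ it refutes~(3).
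\end{proof}

Since~$W^\sharp$ does not depend on~$\kappa$, we also learn when the proper class of modalities in~\cite{GHNSW24} can always be replaced with a set.

\begin{cor}
Every fuzzy lax extension of~$T$ is the Kantorovich extension of a set of predicate liftings iff~$T$ is essentially $\kappa$-bounded for some~$\kappa$. If~$T$ preserves weak pullbacks, then this happens iff~$T$ is accessible, and finite arities always suffice iff~$T$ is finitary.
\end{cor}

\begin{expl}
\begin{enumerate}
\item For $n\ge2$, all lax extensions of $X\mapsto X^n$ are induced by liftings of arity at most~$n$, and some need arity~$n$. Some lax extension of the finite powerset functor needs arbitrarily large finite arities. All lax extensions of~$\Dist$ are induced by liftings of countable arity, and some need infinite arity.
\item The word `essentially' matters. Suppose that~$T$ factors through the category of groups, as the inaccessible neighbourhood functor $X\mapsto2^{2^X}$ does. Then each $\overline TC$ is a subgroup. Let $i_0,i_1\colon X\to X\times\{0,1\}$ be the injections, and let $C=\{(i_j(x),i_k(x))\mid x\in X,\ j\le k\}$. For $t\in TX$ and $t_j=Ti_j(t)$, we have
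\[
(t_1,t_0)=(t_1,t_1)(t_0,t_1)^{-1}(t_0,t_0)\in\overline TC.
\]
As~$C$ contains no pair $(i_1(x),i_0(y))$, it follows that $(t,t)\in\widehat T\emptyset$. So $t\approx Tp(t)$ for every $p\colon X\to X$. Taking~$p$ constant shows that~$T$ is essentially $2$-bounded.
\end{enumerate}
\end{expl}

\begin{rem}[Pseudometrics]
If~$T$ is not essentially $\kappa$-bounded, then even the lifting $d\mapsto W^\sharp d$ of pseudometrics fails to be a Kantorovich lifting in the sense of~\cite{BBKK18,GHNSW23} for arities below~$\kappa$, whether or not the modalities are monotone. Take $t\in TX$ and $c=\frac12$ as in the proof of Theorem~\ref{thm:functors}. Let~$d^F$ be the metric on $X\times\{0,1\}$ that is~$1$ between $i_0(x)$ and $i_1(x)$ for $x\in F$, and~$\frac12$ between all other distinct points. As in Lemma~\ref{lem:crown}, a $d^X$-nonexpansive real function satisfies $|f(i_0(x))-f(i_1(x))|>\frac12$ for at most one~$x$. So any family of fewer than~$\kappa$ such functions is $d^F$-nonexpansive for some $|F|<\kappa$. But $W^\sharp d^F(Ti_0(t),Ti_1(t))=W^\sharp E^F(t,t)$, which by~\eqref{eq:gap} stays bounded away from the value for $F=X$.
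\end{rem}

The ultrafilter functor~$\Ult$ will serve as an example several times. It preserves weak pullbacks, and $(\uu,\vv)\in\overline\Ult C$ iff~$C$ meets $A\times A'$ for all $A\in\uu$ and $A'\in\vv$ \cite{Barr70,HST14}. Its bottleneck extension is therefore
\begin{equation}\label{eq:ultra}
WR(\uu,\vv)=\sup_{A\in\uu,\,A'\in\vv}\ \inf_{x\in A,\,y\in A'}R(x,y).
\end{equation}

\begin{rem}[The two-valued case]\label{rem:two}
Theorem~\ref{thm:functors} has no direct two-valued analogue. Any two-valued lax extension of~$\Ult$ contains~$\overline\Ult$. If it is larger, then by naturality it relates some two ultrafilters along the empty relation, and then, by naturality along the maps into a singleton, any two. So there are just two such lax extensions. They are induced by the unary lifting $A\mapsto\{\uu\mid A\in\uu\}$ and by the empty set of liftings, respectively, although~$\Ult$ is not accessible.
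\end{rem}

\section{Optimal Constants}\label{sec:constants}

We proceed to show that in the finitary case, residues determine the worst approximation error up to a constant factor. For $t\in TX$, put
\[
\gamma^L(t)=\sup\big(MR(s,t)-M^{[\omega]}R(s,t)\big),
\]
where the supremum ranges over all lax extensions $M\le L$, all $R\colon\frel{X'}X$ and all $s\in TX'$.

\begin{thm}\label{thm:constants}
For every nonexpansive lax extension~$L$ and every $t\in TX$,
\[
\tfrac13\rho^L_\omega(t)\le\gamma^L(t)\le\rho^L_\omega(t).
\]
Each of the two bounds is attained in an example with $\rho_\omega^L(t)=1$.
\end{thm}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:upper}, and the examples are given below. For the lower bound, we use a module that measures the cost of passing through a finite set. For $R\colon\frel YY'$, put
\[
NR(s,s')=\inf\{LS(s,w)+LS'(w,s')\},
\]
where the infimum ranges over finite sets~$Z$, elements $w\in TZ$, and relations $S\colon\frel YZ$, $S'\colon\frel Z{Y'}$ with $R\le S;S'$. It is taken in~$\mathbb R$, over a nonempty set. By~\eqref{eq:tri}, $N$ is an $L$-module.

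Write $\rho_\omega(t)=3a$. We claim that $N\Delta_X(t,t)\ge3a$. Let $\Delta_X\le S;S'$ with~$Z$ finite. For $z\in Z$ and $x\ne y$, we have $S(x,z)+S'(z,y)\ge1$ and $S(y,z)+S'(z,x)\ge1$. Hence for each~$z$ there is at most one~$x$ with $S(x,z)+S'(z,x)<1$. These points form a finite set~$F$ with $\Delta_X^F\le S;S'$, and the claim follows from~\eqref{eq:tri}.

Let $h(v)=\min(2a,\max(a,v-a))$. By Lemma~\ref{lem:cut}, $M=\min(L,h\circ N)$ is a lax extension. The function $\epsilon\mapsto L\Delta_{\epsilon,X}(t,t)$ is continuous by~\eqref{eq:nonexp}. It is~$0$ at~$0$, and at least~$3a$ at~$1$ because $\Delta_{1,X}=\Delta_X^\emptyset$. So we can choose~$\epsilon$ with $L\Delta_{\epsilon,X}(t,t)=2a$. Since $N\Delta_{\epsilon,X}(t,t)\ge N\Delta_X(t,t)\ge3a$, we have
\[
M\Delta_{\epsilon,X}(t,t)=2a.
\]
Now let $\theta>0$, let $q\colon X\to Z$ with~$Z$ finite, and put $R=\Delta_{\epsilon\oplus\theta,Z}\circ(q\times q)$. Then $R=S;\gr q^\circ$ for $S=\Delta_{\epsilon\oplus\theta,Z}\circ(q\times\id)$, and $R\le\Delta_{\epsilon,X}+\theta$. Using (L3), \eqref{eq:nat} and~\eqref{eq:nonexp}, we obtain
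\[
NR(t,t)\le LS(t,Tq(t))=LR(t,t)\le2a+\theta,
\]
and thus $MR(t,t)\le a+\theta$. By Lemma~\ref{lem:basic}(\ref{it:test},\ref{it:partition}), $M^{[\omega]}\Delta_{\epsilon,X}(t,t)\le a$. So $\gamma^L(t)\ge a$.
\end{proof}

\begin{expl}[The upper bound is attained]
Let~$T$ be the nonempty powerset functor and $L=H$. Put $GR(U,V)=\inf_{y\in V}\sup_{x\in U}R(x,y)$. For $Q\le R;S$, the definitions give
\begin{align*}
GQ(U,U'')&\le GR(U,U')+H^\leftarrow S(U',U''),\\
GQ(U,U'')&\le H^\leftarrow R(U,U')+GS(U',U'').
\end{align*}
Since $H^\leftarrow\le\min(H,G)$, it follows that $M=\min(H,G)$ is a lax extension.

Let $X\ge\kappa$ be an infinite regular cardinal. Put $R(x,y)=0$ if $x<y$, and $R(x,y)=1$ otherwise. Then $HR(X,X)=1$ because~$0$ has no predecessor, and $GR(X,X)=1$ because $R(y,y)=1$ for all~$y$. So $MR(X,X)=1$.

Let $(f,g)$ be $R$-nonexpansive of arity less than~$\kappa$, and let $0<\theta\le1$. Choose~$x_i$ with $f_i(x_i)\ge\sup f_i-\theta$, and by regularity choose~$y_0$ above all~$x_i$. Then $f_i(x)-g_i(y_0)\le\theta$ for all $i$ and~$x$. So $(f,g)$ is nonexpansive for the relation~$R'$ obtained from~$R$ by setting the column~$y_0$ to~$\theta$, and $MR'(X,X)\le GR'(X,X)\le\theta$. Hence $M^{[\kappa]}R(X,X)=0$. Thus, the bound of Theorem~\ref{thm:upper} is attained for every~$\kappa$, and for $\kappa=\omega$ we have $\gamma^H(X)=\rho^H_\omega(X)=1$.
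\end{expl}

\begin{expl}[The lower bound is attained]
Let $T=\Ult$ and $L=W$. By~\eqref{eq:ultra}, every nonprincipal ultrafilter has $\omega$-residue~$1$. We show that $\gamma^W\le\frac13$.

Let $M\le W$ be a lax extension. By naturality, $M$ maps the constant relations with value~$r$ to constant relations with a common value~$h(r)$. The function~$h$ is monotone, and satisfies $h(r)\le r$ and $h(r\oplus r')\le h(r)+h(r')$. In particular, it is $1$-Lipschitz.

Fix $R,\uu,\vv$, and put $r=WR(\uu,\vv)$. Then $MR(\uu,\vv)\le\min(r,h(1))$. Let~$\lambda$ be the unary $M$-sound lifting of Definition~\ref{def:moss} in which $Y=F$ is a singleton. By naturality, $\lambda(f)(\uu)=h(r')$ whenever~$f$ is constantly~$r'$ on a member of~$\uu$. Given $A\in\uu$ and $A'\in\vv$, let~$r'$ be the infimum of~$R$ on $A\times A'$. Let~$f$ be~$r'$ on~$A$ and~$0$ elsewhere, and let~$g$ be~$0$ on~$A'$ and~$1$ elsewhere. This pair is $R$-nonexpansive, so $M^{[\omega]}R(\uu,\vv)\ge h(r')$. By~\eqref{eq:ultra} and continuity of~$h$, we have $M^{[\omega]}R(\uu,\vv)\ge h(r)$.

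The error is therefore at most $e=\min(r,h(1))-h(r)$. There are three cases.
\begin{itemize}
\item If $r\le\frac13$, then $e\le\frac13$.
\item If $\frac13<r<\frac12$, then $h(1)\le3h(r)$, so $3e\le2(r-h(r))+2h(r)<1$.
\item If $r\ge\frac12$, then $h(1)\le2h(r)$ and $h(1)\le h(r)+1-r$, so $3e\le(r-h(r))+h(r)+(1-r)=1$.
\end{itemize}
\end{expl}

\section{The Role of Nonexpansiveness}\label{sec:counter}

For an arbitrary lax extension~$L$, Theorem~\ref{thm:upper} and Proposition~\ref{prop:key} yield two implications. If~$L$ is $\kappa$-separable, then all lax extensions $M\le L$ are $\kappa$-Kantorovich. If the latter holds, then $\inf_{|F|<\kappa}L(c\Delta^F_X)(t,t)=0$ for all~$t$ and all $c<1$. Separability is the same condition for $c=1$, so one might hope that Theorem~\ref{thm:main} holds without nonexpansiveness. We show that it does not.

\begin{thm}\label{thm:counter}
The functor $TX=X\times X\times\Ult X$ has a lax extension~$L$ that is not $\kappa$-separable for any~$\kappa$, although every lax extension $M\le L$ is $\omega$-Kantorovich.
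\end{thm}
\begin{proof}
We view an element of~$TX$ as a triple of ultrafilters of which the first two are principal. Given $R\colon\frel XY$, $s\in TX$ and $t\in TY$, form the $3\times3$ matrix $r_{ij}=WR(s_i,t_j)$, with~$W$ as in~\eqref{eq:ultra}. By the \emph{block} of a matrix we mean its upper left $2\times2$ submatrix. Call a matrix~$r$ \emph{good} if it satisfies
\begin{enumerate}
\item[(G0)] $r_{11}=r_{22}=0$ or $r_{12}=r_{21}=0$,
\end{enumerate}
and in addition at least one of the following conditions:
\begin{enumerate}
\item[(G1)] at least three entries of the block are less than~$1$;
\item[(G2)] $r_{33}=0$;
\item[(G3)] $r_{31}<1$ or $r_{32}<1$;
\item[(G4)] $r_{13}=r_{23}=0$.
\end{enumerate}
Put $LR(s,t)=0$ if the matrix is good, and $LR(s,t)=1$ otherwise.

\smallskip\noindent\emph{$L$ is a lax extension.}
Matrices with zero diagonal are good, and so are matrices below good ones. As~$W$ is a lax extension, it remains to check that the composite $r;r'$ of good matrices is good. It satisfies~(G0). Using (G0) for the other factor, we see that it inherits (G1) and~(G3) from~$r$, and (G1) and~(G4) from~$r'$. In the remaining cases, $r$ satisfies (G2) or~(G4), and~$r'$ satisfies (G2) or~(G3). The combinations (G2,\,G2), (G2,\,G3) and (G4,\,G2) yield (G2), (G3) and~(G4), respectively. For (G4,\,G3), one column of the block of $r;r'$ has both entries below~$1$, and the other contains a zero, so (G1) holds.

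\smallskip\noindent\emph{$L$ is not $\kappa$-separable.}
Let $t=(x,y,\uu)$, where $x\ne y$ and all members of~$\uu$ are infinite and have size at least~$\kappa$. For $|F|<\kappa$, the matrix of $\Delta_X^F$ at $(t,t)$ is~$1$ except possibly at $r_{11}$ and~$r_{22}$. So it is not good, and $\rho_\kappa(t)=1$.

\smallskip\noindent\emph{Every $M\le L$ is $\omega$-Kantorovich.}
Put $M'=M^{[\omega]}$, a lax extension below~$L$. We show that $MR(s,t)\le M'R(s,t)$, which is trivial unless $LR(s,t)=1$. By naturality of $L$, $M$ and~$M'$, we can assume that
\[
X=\{1,2\}+A,\quad s=(1,2,\uu),\quad A\in\uu,\qquad Y=\{1,2\}+A',\quad t=(1,2,\vv),\quad A'\in\vv,
\]
and we may shrink $A$ and~$A'$ to smaller members of $\uu$ and~$\vv$. Let~$Q$ agree with~$R$ on $\{1,2\}^2$ and be~$1$ elsewhere. Since~$Q$ factors through the map that collapses~$A'$ to a point, naturality and Theorem~\ref{thm:upper} give $MQ(s,t)=M'Q(s,t)$. It therefore suffices to find $P$ and~$S$ with
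\[
LP(s,s)=LS(t,t)=0\qquad\text{and}\qquad Q\le P;R;S,
\]
as then $MR(s,t)\le MQ(s,t)=M'Q(s,t)\le M'R(s,t)$. In the following, $P$ and~$S$ are~$0$ at $(1,1)$ and $(2,2)$, and~$1$ wherever no other value is specified. For $i\in\{1,2\}$, we write $i'=3-i$.

\emph{Case 1: The block of~$r$ is not a permutation matrix.} Then its columns are not $(1,0)$ and $(0,1)$ in some order, and neither are its rows. So there are $i,j\in\{1,2\}$ and $0<\theta\le1$ with
\[
R(i,k)\le1-\theta+R(i',k),\qquad R(k,j)\le R(k,j')+1-\theta\qquad(k=1,2).
\]
Put $P(i,i')=S(j',j)=1-\theta$. The matrices of $P$ and~$S$ satisfy (G0) and~(G1), and $P;R;S=Q$.

\emph{Case 2: The block of~$r$ is a permutation matrix.} Then (G0) holds, so (G2), (G3) and~(G4) all fail. By the failure of (G2) and~(G4), we can shrink $A$ and~$A'$ so that $R\ge\theta>0$ on $(A\cup\{i\})\times A'$, for some $i\in\{1,2\}$. Let $j\in\{1,2\}$ satisfy $R(i,j)=1$, so that $R(i',j)=0$. Put
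\[
P(a,a)=1-\min(R(a,1),R(a,2))\quad(a\in A),\qquad S(a',j)=1-\theta\quad(a'\in A').
\]
By the failure of~(G3), $P(a,a)$ converges to~$0$ along~$\uu$, so the matrix of~$P$ satisfies (G0) and~(G2). The matrix of~$S$ satisfies (G0) and~(G3). The relation $P;R$ is above~$R$, and agrees with~$Q$ on $X\times\{1,2\}$. So for $Q\le P;R;S$, it remains to check that $Q(x,j)\le R(x,a')+1-\theta$ for $x\in X$ and $a'\in A'$. For $x\in A\cup\{i\}$, the right side is at least~$1$, and for $x=i'$, the left side is~$0$.
\end{proof}

\section{Characteristic Logics}\label{sec:logic}

We finally draw consequences for the real-valued modal logic of \cite[Section~8]{WS22}. Given a set~$\Lambda$ of nonexpansive predicate liftings of finite arity, formulae are built from rational constants $c\in[0,1]$ using $\wedge$, $\vee$, $-\oplus c$, $-\ominus c$ and the modalities $\lambda\in\Lambda$. Over a coalgebra $\alpha\colon A\to TA$, a formula~$\phi$ denotes a map $\Sem\phi\colon A\to[0,1]$. Here $\wedge$ and~$\vee$ are minimum and maximum, and $\Sem{\lambda(\phi_1,\dots,\phi_n)}=\lambda_A(\Sem{\phi_1},\dots,\Sem{\phi_n})\circ\alpha$.

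For coalgebras $(A,\alpha)$ and $(B,\beta)$, \emph{logical distance} is $d^\Lambda(a,b)=\sup_\phi\Sem\phi(a)\ominus\Sem\phi(b)$. \emph{Behavioural distance}~$d^L$ is the least $R\colon\frel AB$ with $LR\circ(\alpha\times\beta)\le R$, and it satisfies this inequality with equality. If~$\Lambda$ consists of $L$-sound liftings, then $d^\Lambda\le d^L$ \cite[Lemma~8.6]{WS22}.

To bound the difference, we accumulate residues along transitions. For $e\colon A\to[0,1]$ and $F\subseteq A$, let~$\Delta_e^F$ be $e(x)$ at the pairs $(x,x)$ with $x\in F$, and~$1$ elsewhere.

\begin{defn}
A map $e\colon A\to[0,1]$ is a \emph{residue bound} for $(A,\alpha)$ if for all $a\in A$,
\[
\inf_{F\subseteq A\text{ finite}}L\Delta_e^F(\alpha(a),\alpha(a))\le e(a).
\]
\end{defn}

\begin{thm}\label{thm:hm}
Let~$L$ be a nonexpansive lax extension, and let~$\Lambda$ be the set of $L$-sound liftings of finite arity. If $e$ and~$e'$ are residue bounds for $(A,\alpha)$ and $(B,\beta)$, respectively, then
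\[
d^\Lambda(a,b)\le d^L(a,b)\le d^\Lambda(a,b)+e(a)+e'(b)\qquad(a\in A,\ b\in B).
\]
\end{thm}
\begin{proof}
We follow the classical pattern of turning logical distance into a simulation. Put $Q(x,y)=e(x)\oplus d^\Lambda(x,y)\oplus e'(y)$. It suffices to show that $LQ(\alpha(a),\beta(b))\le Q(a,b)$ for all $a,b$. Let $\theta>0$, and choose finite sets $F\subseteq A$ and $G\subseteq B$ with
\[
L\Delta_e^F(\alpha(a),\alpha(a))\le e(a)+\theta,\qquad L\Delta_{e'}^G(\beta(b),\beta(b))\le e'(b)+\theta.
\]
For $x\in F$ and $y\in G$, there is a formula that is~$0$ at~$y$ and at least $d^\Lambda(x,y)-\theta$ at~$x$: Take a formula that nearly attains $d^\Lambda(x,y)$, and subtract a suitable rational constant. Let~$\phi_y$ be the disjunction of these formulae over $x\in F$, and let $f_y=\Sem{\phi_y}\colon A\to[0,1]$.

The formula $\lambda^{\beta(b),G}((\phi_y)_{y\in G})$ is~$0$ at~$b$ by Lemma~\ref{lem:moss}(2). Its value at~$a$ is $L\tilde f(\alpha(a),\beta(b))$, which is therefore at most $d^\Lambda(a,b)$. By construction, $Q\le(\Delta_e^F;\tilde f;\Delta_{e'}^G)+\theta$. So \eqref{eq:nonexp} and~\eqref{eq:tri} give
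\[
LQ(\alpha(a),\beta(b))\le e(a)+d^\Lambda(a,b)+e'(b)+3\theta.
\]
As~$\theta$ is arbitrary and $LQ\le1$, the claim follows.
\end{proof}

If~$L$ is finitarily separable, then~$0$ is a residue bound, and we recover expressiveness as in \cite[Section~8]{WS22}. For another instance, suppose that~$L$ is discounted, in the sense that $L\Delta_{\epsilon,X}(t,t)\le c\epsilon$ for a fixed $c<1$, and that all transitions of a coalgebra have $\omega$-residue at most~$r$. Then the constant $\min(1,r/(1-c))$ is a residue bound, by~\eqref{eq:tri}.

The logical statement also has a converse, once systems may terminate with an outcome. Let $(O,d_O)$ be a hemimetric space, i.e.\ $d_O\colon\frel OO$ satisfies $d_O\le\Delta_O$ and $d_O\le d_O;d_O$. A lax extension~$M$ of~$T$ induces a lax extension~$M_O$ of $O+T$, where $M_OR$ is~$d_O$ on pairs of outcomes, $MR$ on pairs of transitions, and~$1$ on mixed pairs.

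\begin{cor}
A nonexpansive lax extension~$L$ is finitarily separable iff for every lax extension $M\le L$ and every hemimetric space~$O$, there is a set~$\Lambda$ of $M_O$-sound liftings of finite arity such that $d^\Lambda=d^{M_O}$ on all $(O+T)$-coalgebras.
\end{cor}
\begin{proof}
If~$L$ is finitarily separable, then each~$M_O$ is nonexpansive and finitarily separable, and Theorem~\ref{thm:hm} applies. Otherwise, Theorem~\ref{thm:main} provides $M\le L$, $R\colon\frel XY$ and $s,t$ with $m:=M^{[\omega]}R(s,t)<MR(s,t)$.

Let $O=X+Y$, with $d_O=R$ on $X\times Y$, with $d_O=0$ on the diagonal, and with $d_O=1$ elsewhere. This is a hemimetric. Define coalgebras on $X+\{a\}$ and $Y+\{b\}$ in which each state in $X$ or~$Y$ has itself as its outcome, and $a$ and~$b$ have the transitions $s$ and~$t$, respectively. Then $d^{M_O}$ restricts to~$R$ on $X\times Y$, so $d^{M_O}(a,b)=MR(s,t)$.

Let~$\Lambda$ consist of $M_O$-sound liftings of finite arity. As $d^\Lambda\le d^{M_O}$, every formula defines an $R$-nonexpansive pair on $X$ and~$Y$. The restriction of any $\lambda\in\Lambda$ to the summand~$T$ is $M$-sound. Hence $\Sem\phi(a)-\Sem\phi(b)\le m$ whenever the outermost operator of~$\phi$ is a modality. This inequality holds for constants and is preserved by the propositional operators. So $d^\Lambda(a,b)\le m<d^{M_O}(a,b)$.
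\end{proof}

\section{Conclusions}

For nonexpansive lax extensions, finitary separability is exactly the condition under which Kantorovich presentations of finite arity survive small perturbations, and exactly the condition under which they survive the addition of nondeterminism. The first statement extends to all bounds on arities, and identifies the functors whose lax extensions are all Kantorovich. Without separability, the error of the best presentation is controlled by residues, with optimal constants in the finitary case.

Two questions remain open. For general~$\kappa$, our upper bound is attained, but the lower bound obtained from~\eqref{eq:gap} is not linear in the residue, and we do not know whether the constant~$1/3$ persists. Secondly, by Remark~\ref{rem:two}, a classification of the functors whose \emph{two-valued} lax extensions are all Kantorovich will have to take a different form.

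\end{document}
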